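\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Sg}{\Sigma_{g,1}}
\newcommand{\Mg}{\mathcal M_{g,1}}
\newcommand{\Ig}{\mathcal I_{g,1}}
\newcommand{\El}{\mathcal L}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\GT}{\hat{\mathcal G}_T}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\mb}{\mathbf}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\ttimes}{\mathbin{\tilde\times}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Fatgraph splittings and the Johnson homomorphisms]
{Fatgraph splittings and the canonical lifts of the Johnson homomorphisms}
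\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single sum over the vertices of a trivalent marked bordered fatgraph splits the Malcev Lie algebra of the surface group over its abelianization. This splitting gives a short proof of the theorem of Bene, Kawazumi and Penner that the second Johnson homomorphism lifts to a canonical equivariant 1-cocycle on the dual fatgraph complex. It also gives their lifts of all higher Johnson homomorphisms, with the same explicit formulae. The fatgraph Magnus expansion, originally constructed by recursion, turns out to be the inverse of the isomorphism defined by the splitting.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sg$ be a compact oriented surface of genus $g>0$ with connected nonempty boundary, $\pi$ its fundamental group, $H$ its first rational homology, and $\Mg$ its mapping class group. The action on the nilpotent quotients of $\pi$ filters $\Mg$ by subgroups $\Mg[m]$, starting from the Torelli group $\Ig=\Mg[1]$, and the successive quotients are detected by the Johnson homomorphisms $\tau_m$ \cite{Johnson80,Johnson83}.

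Morita \cite{Morita93,Morita96} extended $\tau_1$ and $\tau_2$ to crossed homomorphisms on $\Mg$, with coefficients in $\Lambda^3H$ and in a central extension $\cH_2\ttimes\Lambda^3H$ respectively. Morita and Penner \cite{MP} then found a canonical $\Lambda^3H$-valued cocycle $j_1$ on the dual fatgraph complex $\GT$ which represents $6\tau_1$, and they asked for an analogue for $\tau_2$. Bene, Kawazumi and Penner supplied one \cite[Theorems 1.1 and 5.5]{BKP}, and our purpose is to give a simpler proof of their result:

\begin{theorem}\label{main}
There is a canonical $\Mg$-equivariant integral 1-cocycle
\[
j_2\in Z^1_{\Mg}(\GT,\cH_2\ttimes\Lambda^3H)
\]
which projects to $j_1$ and represents $\tau_2$ on $\Mg[2]$. Precisely, for any vertex $G$ of $\GT$ and $\varphi\in\Mg[2]$, the product of its values along any edge-path from $G$ to $\varphi(G)$ is $(72\,\tau_2(\varphi),0)$.
\end{theorem}

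The factor $72$, which also appears in \cite{BKP}, only clears denominators. The same argument yields the other general results of that paper:

\vskip .1in
\noindent Theorem~\ref{thm:magnus} attaches a canonical Magnus expansion to each trivalent marked bordered fatgraph;

\vskip .1in
\noindent Corollary~\ref{cor:lifts} lifts every $\tau_m$ to the Torelli groupoid;

\vskip .1in
\noindent Theorem~\ref{thm:tensor} and Proposition~\ref{prop:explicit} evaluate these lifts and $j_2$ on a Whitehead move;

\vskip .1in
\noindent and Proposition~\ref{prop:compare} shows that the expansion, and hence each lift, is the one constructed in \cite{BKP}.
\vskip .1in

Everything comes from one formula. Each trivalent vertex $\nu$ of a marked fatgraph $G$ carries a cyclically ordered triple $\mb a,\mb b,\mb c\in\pi$ with $\mb{abc}=1$. Writing $a,b,c$ for their homology classes, we put
\begin{equation}\label{eq:s}
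s_G=\frac16\sum_\nu\Big((c-b)\otimes\log\mb a+(a-c)\otimes\log\mb b+(b-a)\otimes\log\mb c\Big).
\end{equation}
By Poincar\'e duality this is a linear map from $H$ to the Malcev Lie algebra $\fm$ of $\pi$, and it is a section of $\fm\to H$. It therefore identifies $\fm$ with the completed free Lie algebra on $H$. The identifications for two fatgraphs differ by an automorphism, and this is the desired cocycle. Since a Whitehead move changes only two terms of \eqref{eq:s}, its value is found by subtraction.

Let us compare this with earlier work. In \cite{BKP}, the expansion is built in the opposite direction, from $\pi$ to the free Lie algebra, by iterated sums along the boundary cycle of $G$. An induction on the degree is needed to prove that these sums define a homomorphism. They also depend on the whole fatgraph, so the effect of a Whitehead move is extracted by means of auxiliary sums and a case analysis of sectors and intersection numbers. All of these steps disappear here, because the \emph{inverse} of the expansion is local and has a closed form. We keep from \cite{BKP} the idea, going back to Kawazumi \cite{Kawazumi05}, of obtaining Johnson maps by comparing expansions, and also the final symmetrization of $\tau_2$, which we carry out as a cyclic average. No result of \cite{BKP} is used in the proofs.

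Two other constructions of groupoid lifts are known. Andersen, Bene, Meilhan and Penner \cite{ABMP} extend $\tau_1$ using finite type invariants. Massuyeau \cite{MassuyeauPt} extends all the $\tau_m$ using the fundamental 2-chain of the dual triangulation and the Suslin--Wodzicki chain map; his coefficients are abelian groups built from nilpotent quotients of $\pi$, rather than those of Theorem~\ref{main}. The view of expansions as isomorphisms between $\fm$ and a free Lie algebra is taken from \cite{MassuyeauLMO}. The leading term of \eqref{eq:s} is the vertex formula for the symplectic form of Kuno and Takezawa \cite[Theorem 3.9]{KT}, which we reprove. Finally, the summand in \eqref{eq:s} is the integral over a triangle of a product of two Whitney forms \cite{Whitney}, so the construction may be regarded as a discrete relative of Kawazumi's harmonic expansion \cite{Kawazumi06}. We have not found formula \eqref{eq:s} itself in the literature.

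The paper is organized in the following way. Sections 2 and 3 fix notation and recall standard facts on Johnson homomorphisms and fatgraphs. Section 4 constructs the expansion and the lifts. Section 5 evaluates them on a Whitehead move and proves Theorem~\ref{main}. Section 6, on which nothing else depends, recovers the recursion of \cite{BKP} and works out an example.

\section{Torelli groups and Johnson homomorphisms}

We base $\pi$ at a point $p$ of the boundary. It is free on standard generators $\mb u_i,\mb v_i$, $1\le i\le g$, and the boundary loop is $\partial=\prod_i\mb u_i\mb v_i\mb u_i^{-1}\mb v_i^{-1}$. Boldface letters denote elements of $\pi$, and the corresponding italic letters denote their classes in $H_\bZ=H_1(\Sg;\bZ)\subset H$. The intersection pairing satisfies $u_i\cdot v_j=\delta_{ij}$. A mapping class $\varphi$ acts on $\pi$, and we write $|\varphi|$ for its symplectic action on $H$ and on tensors.

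Let $\El_n\subset H^{\otimes n}$ be the degree $n$ part of the free Lie algebra on $H$, and put $\hL=\prod_{n\geq1}\El_n$. For any vector space $V$ we identify $H\otimes V$ with $\Hom(H,V)$ by
\[
(y\otimes w)(x)=(y\cdot x)\,w.
\]
In this way $\omega=\sum_i[u_i,v_i]\in H\otimes H$ becomes the identity map of $H$.

Set $\Gamma_0=\pi$ and $\Gamma_{m+1}=[\Gamma_m,\pi]$, so that $(\Gamma_m/\Gamma_{m+1})\otimes\bQ=\El_{m+1}$. The group $\Mg[m]$ consists of the mapping classes acting trivially on $\pi/\Gamma_m$. For such a class $\varphi$, with $m\ge1$, the {\it Johnson homomorphism} $\tau_m(\varphi)\in H\otimes\El_{m+1}$ sends $x$ to the class of $\varphi(\mb x)\mb x^{-1}$. Morita \cite{Morita93a} proved that $\tau_m(\varphi)$ lies in the kernel $\cH_m$ of the bracket $H\otimes\El_{m+1}\to\El_{m+2}$.

We regard $\Lambda^3H$ as a subspace of $H\otimes\El_2$ through
\[
a\wedge b\wedge c=a\otimes[b,c]+b\otimes[c,a]+c\otimes[a,b].
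\]
For $P=[x,y]$ and $Q=[z,w]$ in $\El_2$, put
\[
P\lra Q=x\otimes[y,Q]-y\otimes[x,Q]+z\otimes[w,P]-w\otimes[z,P].
\]
This is a symmetric bilinear pairing on $\El_2$, with values in $\cH_2$ by the Jacobi identity. Morita's skew pairing $\chi:\Lambda^3H\times\Lambda^3H\to\cH_2$, in the conventions of \cite[Section 5.3]{BKP}, is
\[
\chi(x_1\wedge x_2\wedge x_3,\,y_1\wedge y_2\wedge y_3)=\sum_{i,j\in\bZ/3}(x_i\cdot y_j)\,[x_{i+1},x_{i+2}]\lra[y_{j+1},y_{j+2}].
\]
The group $\cH_2\ttimes\Lambda^3H$ is the central extension with Euler cocycle $\chi$:
\[
(\alpha,\xi)(\beta,\eta)=(\alpha+\beta+\chi(\xi,\eta),\ \xi+\eta).
\]
An element is {\it integral} if both of its components are tensors over $H_\bZ$.

\subsection{Magnus expansions and splittings}
Write the Hausdorff series as $X*Y=\log(e^Xe^Y)=X+Y+h(X,Y)$, where
\[
h(X,Y)=\tfrac12[X,Y]+\tfrac1{12}[X-Y,[X,Y]]+\dotsm.
\]
A {\it generalized Magnus expansion} \cite{Kawazumi05} is a homomorphism $\theta$ from $\pi$ to the units of the completed tensor algebra of $H$ such that $\theta(\mb x)=1+x+$ (higher terms).

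Complete the group algebra $\bQ\pi$ with respect to powers of its augmentation ideal. The {\it Malcev Lie algebra} $\fm$ is the closed Lie subalgebra generated by the elements $\log\mb x$. It inherits a complete filtration $\fm=\fm_1\supset\fm_2\supset\dotsm$ and an action of $\Mg$ commuting with $\log$, and $\log(\mb{xy})=\log\mb x*\log\mb y$. We use the following classical facts about free groups; see \cite[Chapter II]{Bourbaki}, \cite[Appendix A]{Quillen} or \cite[Section 2]{MassuyeauLMO}.
\begin{itemize}
\item There is an identification of graded Lie algebras $\bigoplus\fm_n/\fm_{n+1}=\bigoplus\El_n$.
\item If $m\geq0$ and $\mb y\in\Gamma_m$, then $\log\mb y$ lies in $\fm_{m+1}$ and has the same class in $\El_{m+1}$ as $\mb y$.
\end{itemize}
In particular, $\log\partial\in\fm_2$ has class $\omega$.

A {\it splitting} is a linear section $s:H\to\fm$ of the projection $\fm\to\fm/\fm_2=H$. It extends uniquely to a filtered Lie homomorphism $S:\hL\to\fm$. This induces the identity on every $\El_n$, so by completeness $S$ is an isomorphism.

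Finally, let $IA(\hL)$ be the group of filtered automorphisms of $\hL$ inducing the identity in degree one. For $U\in IA(\hL)$, write $U|_H=\id+U_1+U_2+\dotsm$ with $U_m\in H\otimes\El_{m+1}$. Then
\begin{equation}\label{eq:compose}
(UU')_1=U_1+U'_1,\qquad (UU')_2=U_2+U'_2+U_1\circ U'_1,
\end{equation}
where $U_1$ acts on $\El_2$ as a derivation.

\section{The fatgraph complex and the Torelli groupoid}

A {\it fatgraph} is a finite connected graph with a cyclic order on the half-edges at each vertex. All of our fatgraphs are {\it trivalent} and {\it bordered}: there is one boundary cycle, one vertex is univalent, and the others are trivalent. The edge at the univalent vertex is the {\it tail} $\mb t$, oriented away from that vertex. A {\it marking} is an isotopy class of embeddings as a spine of $\Sg$, respecting the cyclic orders, with the univalent vertex at a fixed boundary point other than $p$. The group $\Mg$ acts transitively on the markings of a given fatgraph.

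A marked fatgraph $G$ is dual to a triangulation of $\Sg$ whose only vertex is $p$. Each oriented edge of $G$ thus determines an element of $\pi$, denoted by the same letter. With a bar indicating reversal, we have
\begin{equation}\label{eq:marking}
\bar{\mb e}=\mb e^{-1},\qquad \bar{\mb t}=\partial,\qquad \mb{abc}=1
\end{equation}
whenever $\mb a,\mb b,\mb c$ are the inward edges at a trivalent vertex in their cyclic order. We call this vertex $(\mb a,\mb b,\mb c)$. The homology classes of the edges form the {\it $H$-marking}. By cellular homology they span $H$, subject only to the relations given by reversal and by the trivalent vertices.

A {\it Whitehead move} $W:G\to G'$ along a non-tail edge $\mb e$ replaces two vertices according to the rule
\begin{equation}\label{eq:move}
(\mb a,\mb b,\mb e),\ (\mb c,\mb d,\bar{\mb e})\quad\longmapsto\quad(\mb b,\mb c,\mb f),\ (\mb d,\mb a,\bar{\mb f}).
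\end{equation}
Every edge other than $\mb e$ keeps its element of $\pi$, and in homology
\begin{equation}\label{eq:ef}
e=-a-b=c+d,\qquad f=-b-c=a+d.
\end{equation}

The {\it dual fatgraph complex} $\GT$ has marked fatgraphs as vertices and Whitehead moves as oriented edges. It is contractible \cite{Harer,Penner}, although we need only that it is connected. The {\it Torelli groupoid} is the fundamental path groupoid of $\GT/\Ig$.

A {\it 1-cocycle} with values in a group assigns an element to each Whitehead move so that the left-to-right product along an edge-path is invariant under homotopy relative to the endpoints. If $\Mg$ acts on the group through its action on $H$, an equivariant cocycle defines a homomorphism on the Torelli groupoid. The Morita--Penner cocycle is $j_1(W)=a\wedge b\wedge c$ in the notation of \eqref{eq:move}.

\section{Fatgraph splittings and Johnson maps}

\begin{lemma}\label{lem:split}
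For every marked fatgraph $G$, the element $s_G\in H\otimes\fm$ of \eqref{eq:s} is a splitting.
\end{lemma}

\begin{proof}
Modulo $H\otimes\fm_2$, the vertex $\nu=(\mb a,\mb b,\mb c)$ contributes
\[
\tfrac16([a,b]+[b,c]+[c,a])=\tfrac12[a,b]
\]
to $s_G$, since $a+b+c=0$. Now consider
\begin{equation}\label{eq:sigma}
\sigma_\nu=\log\mb a+\log\mb b+\log\mb c=-h(\log\mb a,\log\mb b),
\end{equation}
which lies in $\fm_2$ and has class $-\frac12[a,b]$. In the sum of the $\sigma_\nu$, every edge but the tail occurs once with each orientation, so $\sum_\nu\sigma_\nu=\log\mb t=-\log\partial$. Thus $\sum_\nu\frac12[a,b]=\omega$, which is the identity of $H$.
\end{proof}

\begin{definition}
Let $S_G:\hL\to\fm$ be the isomorphism extending $s_G$. For $\mb x\in\pi$, set $\ell^G(\mb x)=S_G^{-1}(\log\mb x)$ and $\theta^G(\mb x)=\exp\ell^G(\mb x)$.
\end{definition}

\begin{theorem}\label{thm:magnus}
The map $\theta^G$ is a generalized Magnus expansion, and
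\[
\theta^{\varphi(G)}(\varphi(\mb x))=|\varphi|\,\theta^G(\mb x)\qquad\text{for all }\varphi\in\Mg.
\]
Its values on the edges of $G$ depend only on the underlying fatgraph and the $H$-marking.
\end{theorem}

\begin{proof}
The Lie isomorphism $S_G^{-1}$ preserves $*$ and is the identity in degree one, which gives the first claim. Formula \eqref{eq:s} shows that $s_{\varphi(G)}=(|\varphi|\otimes\varphi)s_G$. As $|\varphi|$ is symplectic, this says
\begin{equation}\label{eq:equiv}
S_{\varphi(G)}=\varphi\circ S_G\circ|\varphi|^{-1},
\end{equation}
whence the second claim. The last one is the case $|\varphi|=\id$.
\end{proof}

\subsection{Johnson maps}
For any two marked fatgraphs, define the {\it fatgraph Johnson map}
\[
\tau^{GG'}=S_G^{-1}\circ S_{G'}\in IA(\hL).
\]
It takes $\ell^{G'}$ to $\ell^G$. From the definition and \eqref{eq:equiv},
\begin{equation}\label{eq:cocycle}
\tau^{GG'}\tau^{G'G''}=\tau^{GG''},\qquad
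\tau^{\varphi(G)\varphi(G')}=|\varphi|\,\tau^{GG'}\,|\varphi|^{-1}.
\end{equation}

\begin{corollary}\label{cor:lifts}
The assignment $(W:G\to G')\mapsto\tau^{GG'}$ is an equivariant 1-cocycle which lifts every Johnson homomorphism to the Torelli groupoid: if $\varphi\in\Mg[m]$ with $m\geq1$, then
\[
\tau^{G\varphi(G)}_k=0\quad\text{for }k<m,\qquad \tau^{G\varphi(G)}_m=\tau_m(\varphi).
\]
\end{corollary}

\begin{proof}
The first assertion is \eqref{eq:cocycle}. For $\mb y\in\pi$ we have $\varphi(\mb y)\mb y^{-1}\in\Gamma_m$, so by the Hausdorff series $\log\varphi(\mb y)-\log\mb y$ lies in $\fm_{m+1}$ and has class $\tau_m(\varphi)(y)$. Now $X=s_G(x)$ is a linear combination of logarithms with class $x$ in $H$. By linearity, $\varphi(X)-X$ lies in $\fm_{m+1}$ and has class $\tau_m(\varphi)(x)$. It remains to note that $\tau^{G\varphi(G)}(x)=x+S_G^{-1}(\varphi(X)-X)$ by \eqref{eq:equiv}.
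\end{proof}

\section{Tensor representatives and cocycles}

\subsection{The tensor of a Whitehead move}
Fix a move $G\to G'$ labeled as in \eqref{eq:move}, and let $A,B,C,D,E,F$ be the values of $\ell^G$ on $\mb a,\mb b,\mb c,\mb d,\mb e,\mb f$.

\begin{theorem}\label{thm:tensor}
We have
\[
3\sum_{m\geq1}\tau^{GG'}_m=(a+b)\otimes h(B,C)-b\otimes h(C,D)+c\otimes h(A,B).
\]
In particular, $6\,\tau_1^{GG'}=a\wedge b\wedge c$.
\end{theorem}

\begin{proof}
By definition, $\sum_m\tau_m^{GG'}=S_G^{-1}\circ(s_{G'}-s_G)$. Only the four vertices in \eqref{eq:move} contribute, so six times this tensor is
\begin{align*}
&(f-c)\otimes B+(b-f)\otimes C+(c-b)\otimes F\\
{}-{}&(f+a)\otimes D+(d+f)\otimes A-(a-d)\otimes F\\
{}-{}&(e-b)\otimes A-(a-e)\otimes B-(b-a)\otimes E\\
{}+{}&(e+d)\otimes C-(c+e)\otimes D+(d-c)\otimes E.
\end{align*}
Collecting terms with \eqref{eq:ef}, and then eliminating $d,e,f$, gives
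\begin{align*}
3\sum_m\tau_m^{GG'}&=-c\otimes A+d\otimes B-a\otimes C+b\otimes D+f\otimes E+e\otimes F\\
&=-(a+b)\otimes(B+C+F)+b\otimes(C+D-E)\\
&\qquad-c\otimes(A+B+E).
\end{align*}
By \eqref{eq:sigma}, the three sums of capital letters are $-h(B,C)$, $-h(C,D)$ and $-h(A,B)$. In the lowest degree, use $[b,c]-[c,d]=[c,a]$.
\end{proof}

This is the formula of \cite[Theorem 5.4]{BKP}. Since $\GT$ is connected and $\tau_1$ is additive by \eqref{eq:compose}, it follows that $\tau_1^{GG'}\in\Lambda^3H$ for every pair $G,G'$.

\subsection{The cocycle $j_2$}
Let $\rho$ be the cyclic permutation of $H^{\otimes4}$ which moves the first factor to the end, and write
\[
\bar\alpha=\tfrac14(\alpha+\rho\alpha+\rho^2\alpha+\rho^3\alpha).
\]
The next lemma rests on the familiar description of $\cH_2$ by cyclic invariance; compare \cite{Kontsevich}.

\begin{lemma}\label{lem:average}
The map $\alpha\mapsto\bar\alpha$ projects $H\otimes\El_3$ onto $\cH_2$. For $x,y\in H$, $Q\in\El_2$ and $\xi,\eta\in\Lambda^3H$,
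\[
\overline{x\otimes[y,Q]}=\tfrac14[x,y]\lra Q,\qquad \overline{\xi\circ\eta}=\tfrac12\chi(\xi,\eta).
\]
\end{lemma}

\begin{proof}
We omit tensor signs and put $P=[x,y]$. Since $xQy=\rho(yxQ)$, the tensors $x[y,Q]$ and $PQ$ have the same average. Moreover,
\[
PQ+\rho(PQ)=x[y,Q]-y[x,Q],\qquad\rho^2(PQ)=QP.
\]
Adding the first identity to the one with $P$ and $Q$ exchanged proves the first formula, so averages lie in $\cH_2$. The bracket on $H\otimes\El_3$ is the restriction of $1-\rho$, so averaging fixes $\cH_2$ pointwise.

For $\eta=y_1\wedge y_2\wedge y_3$, we have
\[
\xi\circ\eta=\sum_{j\in\bZ/3}y_j\otimes\big([y_{j+1},\xi(y_{j+2})]-[y_{j+2},\xi(y_{j+1})]\big).
\]
By the first formula, its average is $\frac12\sum_j\xi(y_j)\lra[y_{j+1},y_{j+2}]$, and this is $\frac12\chi(\xi,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For any two marked fatgraphs, put
\[
J(G,G')=\big(72\,\bar\tau_2^{GG'},\ 6\,\tau_1^{GG'}\big)\in\cH_2\ttimes\Lambda^3H,
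\]
and for a move $W:G\to G'$, set $j_2(W)=J(G,G')$. No choice enters this definition. Apply \eqref{eq:compose} to the first identity of \eqref{eq:cocycle} and take averages. By Lemma~\ref{lem:average},
\[
\bar\tau_2^{GG''}=\bar\tau_2^{GG'}+\bar\tau_2^{G'G''}+\tfrac12\chi(\tau_1^{GG'},\tau_1^{G'G''}),
\]
that is, $J(G,G'')=J(G,G')J(G',G'')$. The product of $j_2$ along an edge-path thus depends only on its endpoints, and $j_2$ is a cocycle. It is equivariant by the second identity of \eqref{eq:cocycle}, and it projects to $j_1$ by Theorem~\ref{thm:tensor}. If $\varphi\in\Mg[2]$, then $J(G,\varphi(G))=(72\,\tau_2(\varphi),0)$ by Corollary~\ref{cor:lifts}, because averaging fixes $\tau_2(\varphi)\in\cH_2$. Integrality is part of Proposition~\ref{prop:explicit} below.
\end{proof}

Rescaling the two factors of $\cH_2\ttimes\Lambda^3H$ changes only the constant in front of $\chi$ in the group law. With $\frac12\chi$ in place of $\chi$, the cocycle becomes $(\bar\tau_2,\tau_1)$, which gives exactly $\tau_2$ on $\Mg[2]$ and projects to $\frac16j_1$.

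\subsection{An explicit formula}
Let $P_{\mb x}\in\El_2$ denote six times the degree two part of $\ell^G(\mb x)$.

\begin{proposition}\label{prop:explicit}
Every $P_{\mb x}$ is integral, and for the move \eqref{eq:move},
\[
72\,\bar\tau_2^{GG'}=[b,c]\lra P_{\mb a}+[c,a]\lra P_{\mb b}+[a,b]\lra P_{\mb c}+3\,[a,b]\lra[b,c].
\]
\end{proposition}

\begin{proof}
In $6s_G$, a non-tail edge $\mb e$ labeled as in \eqref{eq:move} has coefficient $(b-a)-(d-c)=2(b+c)$, and the tail, at a vertex $(\mb t,\mb b,\mb c)$, has coefficient $c-b=2c$. Hence $3(\log\mb x-s_G(x))$ is an integral combination of logarithms. By the Hausdorff series, it is congruent modulo $\fm_3$ to a single logarithm $\log\mb y$ plus half an integral combination of brackets of two logarithms. It lies in $\fm_2$, so $\mb y\in\Gamma_1$, and its class in $\El_2$ is half-integral. Applying $S_G^{-1}$ shows that this class is $\frac12P_{\mb x}$.

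For $X=\ell^G(\mb x)$ and $Y=\ell^G(\mb y)$, the cubic part of $h(X,Y)$ is
\[
h_3=\tfrac1{12}\big([x,P_{\mb y}]-[y,P_{\mb x}]+[x-y,[x,y]]\big),
\]
so Lemma~\ref{lem:average} gives
\[
48\,\overline{z\otimes h_3}=[z,x]\lra P_{\mb y}+[y,z]\lra P_{\mb x}+[z,x-y]\lra[x,y].
\]
We apply this to the three terms of Theorem~\ref{thm:tensor}. In the middle one we use $h(C,D)=E-C-D=h(A*B,C)$ and $P_{\mb{ab}}=P_{\mb a}+P_{\mb b}+3[a,b]$. With $\alpha=[b,c]$, $\beta=[c,a]$ and $\gamma=[a,b]$, the result is
\begin{align*}
144\,\bar\tau_2^{GG'}={}&\gamma\lra P_{\mb c}+(\beta-\alpha)\lra P_{\mb b}+(\gamma+\beta-\alpha)\lra\alpha\\
&+\gamma\lra P_{\mb c}+\alpha\lra(P_{\mb a}+P_{\mb b}+3\gamma)+(\gamma+\alpha)\lra(\alpha-\beta)\\
&+\beta\lra P_{\mb b}+\alpha\lra P_{\mb a}+(\beta+\alpha)\lra\gamma\\
={}&2\,(\alpha\lra P_{\mb a}+\beta\lra P_{\mb b}+\gamma\lra P_{\mb c})+6\,\gamma\lra\alpha.\qedhere
\end{align*}
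\end{proof}

\section{Boundary sums and an example}

\subsection{The recursion}
The boundary cycle of $G$ lists each oriented edge once, from $\mb t$ to $\bar{\mb t}$. At a vertex $(\mb a,\mb b,\mb c)$ it passes through three {\it sectors}, namely the consecutive pairs $(\mb a,\bar{\mb b})$, $(\mb b,\bar{\mb c})$ and $(\mb c,\bar{\mb a})$.

\begin{proposition}\label{prop:compare}
If $\mb x=\mb x_0,\mb x_1,\dots,\mb x_k=\bar{\mb x}$ is a segment of the boundary cycle, then
\[
\ell^G(\mb x)=x-\frac13\sum_{i=1}^kh\big(\ell^G(\mb x_{i-1}),-\ell^G(\mb x_i)\big).
\]
\end{proposition}

\begin{proof}
Let $\epsilon$ be the indicator function of $\{\mb x_1,\dots,\mb x_{k-1}\}$, which vanishes on $\mb x,\bar{\mb x},\mb t,\bar{\mb t}$. At $\nu=(\mb a,\mb b,\mb c)$, let $n_{ab},n_{bc},n_{ca}\in\{0,1\}$ record which sectors the segment traverses, and let $N_\nu$ be their sum. The pair $(n_{ab},n_{ca})$ equals $(1,1)$ if $\mb a=\mb x$ and equals $(\epsilon(\mb a),\epsilon(\bar{\mb a}))$ otherwise. Thus
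\[
n_{ab}-n_{ca}=\epsilon(\mb a)-\epsilon(\bar{\mb a}),\qquad
n_{ab}+n_{ca}=\epsilon(\mb a)+\epsilon(\bar{\mb a})+2\delta_{\mb a,\mb x},
\]
with $\delta$ comparing oriented edges. The function $\epsilon(\mb y)-\epsilon(\bar{\mb y})$ is odd under reversal, and by the first identity it sums to zero at each trivalent vertex. It therefore equals $y\cdot z$ for some $z\in H$, and
\[
(c-b)\cdot z=n_{ab}+n_{ca}-2n_{bc}=3(n_{ab}+n_{ca})-2N_\nu.
\]
Insert this in \eqref{eq:s} and use the second identity. The terms in $\epsilon$ cancel between the two orientations of each edge, leaving
\[
s_G(z)=\log\mb x-\frac13\sum_\nu N_\nu\sigma_\nu.
\]
Reducing modulo $\fm_2$ gives $z=x$. By \eqref{eq:sigma}, each sector $(\mb x_{i-1},\mb x_i)$ at $\nu$ satisfies $h(\log\mb x_{i-1},-\log\mb x_i)=-\sigma_\nu$. Applying $S_G^{-1}$ finishes the proof.
\end{proof}

Together with $\ell^G(\bar{\mb x})=-\ell^G(\mb x)$, this identity determines $\ell^G$ degree by degree, and it is the recursion taken as the definition in \cite[Definition 4.1]{BKP}. Consequently $\theta^G$, $\tau^{GG'}$ and $\bar\tau_2^{GG'}$ coincide with the objects so named there. In degree two it gives $P_{\mb x}=\sum_i[x_{i-1},x_i]$, which expresses $j_2$ directly in terms of the $H$-marking.

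\subsection{Genus one}
Let $g=1$, and let $G$ have the vertices
\[
(\mb u,\mb v,(\mb{uv})^{-1}),\qquad(\mb u^{-1},\mb v^{-1},\mb{vu}),\qquad(\mb{uv},(\mb{vu})^{-1},\mb t).
\]
Formula \eqref{eq:s} reads
\begin{align*}
3s_G(u)&=2\log\mb u-\log\mb v+\log(\mb{vu})-\log\partial,\\
3s_G(v)&=2\log\mb v-\log\mb u+\log(\mb{uv})+\log\partial.
\end{align*}
Thus $U=\ell^G(\mb u)$, $V=\ell^G(\mb v)$ and $Z=U*V*(-U)*(-V)$ satisfy
\[
U=u+\tfrac13\big(Z-h(V,U)\big),\qquad V=v-\tfrac13\big(Z+h(U,V)\big).
\]
Solving through degree three gives $Z=\omega$ and
\[
U=u+\tfrac12\omega-\tfrac19[u,\omega]-\tfrac1{18}[v,\omega],\qquad
V=v-\tfrac12\omega+\tfrac1{18}[u,\omega]+\tfrac19[v,\omega]
\]
to that order, in agreement with the computer calculation in \cite[Section 6]{BKP}.

\end{document}
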